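\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The critical set for the parabolic $p$-Laplace equation]{On the critical set and the endpoint second order regularity for the parabolic $p$-Laplace equation}
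\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe solutions to the parabolic $p$-Laplace equation, $p>2$, at their critical points in every dimension. The one-dimensional solution that limits the second order Sobolev regularity is stable. Near a point where it occurs as a blow-up, every critical point has a unique blow-up of the same kind, and the critical set lies on a $C^{1,\alpha}$ hypersurface at each time. For almost every time, $\Hn$-almost every critical point is of this kind or has blow-up zero. We identify the concentration of $|D(|Du|^{\frac{p-2+s}{2}}Du)|^2$ on $\{u_t\ne0\}$ as $s\downarrow-1$, and we show that $W^{2,2}$ regularity fails on an open set of solutions when $p>n+2$.
\end{abstract}

\maketitle

\section{Introduction}

Solutions to the degenerate parabolic $p$-Laplace equation
\begin{equation}\label{eq:main}
u_t=\dv(|Du|^{p-2}Du)
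\end{equation}
are smooth outside the critical set $Z=\{Du=0\}$, so their second order regularity is decided at $Z$. We assume $p>2$ and $n\ge2$, and write $p'=p/(p-1)$. Extending results of Lindqvist \cite{Li} and of Dong, Peng, Zhang and Zhou \cite{DPZZ}, Feng, Parviainen and Sarsa \cite{FPS} proved that
\[
V_s(Du):=|Du|^{\frac{p-2+s}{2}}Du
\]
has spatial derivatives in $L^2_\loc$ for $s>-1$. This fails at $s=-1$ because of the solution
\begin{equation}\label{eq:U}
U(x,t)=t+\tfrac1{p'}|x_n|^{p'}
\end{equation}
from \cite{DPZZ}. For the same reason $D^2u$ need not belong to $L^2_\loc$ when $p\ge3$.

These estimates do not say what a solution looks like at a critical point. One could also suspect that \eqref{eq:U} is an accident, since its gradient vanishes on a whole hyperplane and a small perturbation destroys this property. We show that the example is both stable and typical.

If a solution is uniformly close to $U$, then each of its critical points, even an isolated one, has a unique blow-up of the form \eqref{eq:U}, up to a rotation and a change of units. At each time these points lie locally on a $C^{1,\alpha}$ hypersurface, for every $\alpha<\frac{p-2}{p-1}$ (Theorem \ref{thm:stab}). For an arbitrary solution, the only other possibility, outside a set of zero codimension one measure, is that the blow-up vanishes (Theorem \ref{thm:struct}). This leads to an exact formula at the endpoint $s=-1$ (Theorem \ref{thm:end}), and to a failure of second order regularity that survives every small perturbation (Theorem \ref{thm:fail}).

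The proof rests on an improvement of flatness. The linearization of \eqref{eq:main} at $U$ degenerates on a hyperplane, and it does not approximate \eqref{eq:main} in a thin layer around it. However, because $p'<2$, all its modes of degree less than two are tangent to an explicit family of travelling waves. We approximate by this family, which already contains the nonlinear layer. To find points at which the iteration can start, we use the Bochner identity for $|Du|$.

For elliptic equations with a nonvanishing right hand side, Damascelli and Sciunzi \cite{DS} and Lou \cite{Lo} proved that the critical set has Lebesgue measure zero. Hausdorff measure bounds for the free boundary in the $p$-obstacle problem are due to Lee and Shahgholian \cite{LS}. For \eqref{eq:main}, Lee, Lian, Yun and Zhang \cite{LLYZ} proved that $u_t$ is locally bounded. Its H\"older continuity is the subject of \cite{Time}, where a travelling wave appears as a counterexample to higher regularity in time. By the recent proof of the $C^{p'}$-conjecture by Lee and Oh \cite{LO}, no solution has a worse spatial H\"older exponent than $U$. We use \cite{LLYZ}, but not \cite{LO} or \cite{Time}. Improvement of flatness goes back to De Giorgi, and the form of our results is modelled on Caffarelli's theory of the obstacle problem \cite{Ca}.

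\section{Preliminaries and main results}

Let $\Om_T=\Om\times(0,T)$ with $\Om\subset\R^n$ open. By a solution we mean a continuous local weak solution to \eqref{eq:main}, as in \cite{FPS}. We write $x=(x',x_n)$, $z=(x,t)$ and
\[
\beta=\tfrac1{p-1}=p'-1,\qquad \cA(\xi)=|\xi|^{p-2}\xi,\qquad J=\cA(Du).
\]
The time slices of $S\subset\Om_T$ are denoted by $S_t$. We use the usual cylinders $Q_r=B_r\times(t_0-r^2,t_0+r^2)$ and the balls
\[
P_r(z_0)=B_r(x_0)\times(t_0-r^{p'},t_0+r^{p'}),\qquad P_r=P_r(0),
\]
of the metric $d(z,\bar z)=\max\{|x-\bar x|,|t-\bar t|^{1/p'}\}$. The symbol $\|\cdot\|$ stands for the norm of $L^2(P_1)$. The rescalings
\[
T_ru(x,t)=r^{-p'}u(rx,r^{p'}t),\qquad u_{z,r}=T_r\big(u(z+\cdot)-u(z)\big)
\]
take solutions to solutions. We need the following known results.

\begin{itemize}
\item[(A)] A locally uniformly bounded sequence of solutions has a subsequence that converges locally uniformly, together with the spatial gradients, to a solution \cite{Di93,DF}. By Schauder theory the convergence is locally smooth where the gradient of the limit is nonzero.
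\item[(B)] Every solution has $u_t\in L^\infty_\loc$ \cite[Theorem 1.1]{LLYZ}.
\item[(C)] Bounded weak solutions of $\Delta_pv=g$ with bounded $g$ satisfy interior $C^{1,\gamma}$ estimates for some $\gamma=\gamma(n,p)>0$ \cite{Di83}.
\item[(D)] Locally, $u$ is the limit of smooth solutions to $u^\eps_t=\dv(w_\eps^{p-2}Du^\eps)$, where $w_\eps=(|Du^\eps|^2+\eps)^{1/2}$. The gradients $Du^\eps$ are locally H\"older continuous uniformly in $\eps$. For $s>-1$ the functions $w_\eps^{p-2+s}|D^2u^\eps|^2$ are bounded in $L^1_\loc$, and $D(V_s(Du))\in L^2_\loc$ \cite[Theorem 2.2 and Section 4]{FPS}.
\end{itemize}

For $c\ne0$ and $|e|=1$, let
\[
U_{c,e}(x,t)=ct+\tfrac1{p'}\sgn(c)|c|^\beta|x\cdot e|^{p'} .
\]
The flux of this solution is $c(x\cdot e)e$, and $U=U_{1,e_n}$.

\begin{definition}
A point $z\in Z$ is \emph{flat} if $u_{z,r_j}\to U_{c,e}$ locally uniformly for some sequence $r_j\to0$, some $c\neq0$ and some $e$. It is \emph{degenerate} if $u_{z,r}\to0$ locally uniformly as $r\to0$. We denote the sets of such points by $\cF$ and $\cD$, and put $\cN=Z\setminus(\cF\cup\cD)$.
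\end{definition}

A rotation and the map $u\mapsto\pm k\,u(x,k^{p-2}t)$ with $k=|c|^{-\beta}$ turn $U_{c,e}$ into $U$. Thus any given flat point can be normalized so that $c=1$ and $e=e_n$.

\subsection{Main results}

\begin{theorem}[Stability]\label{thm:stab}
Let $0<\alpha<\frac{p-2}{p-1}$. There are $\eps_0,C>0$, depending only on $n,p,\alpha$, with the following property. If $u$ is a solution with $|u-U|\le\eps_0$ in $P_2$, then every $z\in Z\cap P_1$ is flat, and there are $c(z)$ and $e(z)$ such that $u_{z,r}\to U_{c(z),e(z)}$ locally uniformly as $r\to0$, with
\begin{equation}\label{eq:rate}
\|u_{z,r}-U_{c(z),e(z)}\|\le Cr^{\min\{\alpha,\beta\}}\qquad\text{for }0<r\le1 .
\end{equation}
Moreover, there are numbers $|\lambda(z)|\le C$ such that for $z,\bar z\in Z\cap P_1$,
\begin{equation}\label{eq:whitney}
\begin{gathered}
|c(z)-c(\bar z)|+|e(z)-e(\bar z)|\le Cd(z,\bar z)^\alpha,\\
|e(z)\cdot(\bar x-x)-\lambda(z)(\bar t-t)|\le Cd(z,\bar z)^{1+\alpha}.
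\end{gathered}
\end{equation}
\end{theorem}

If $p>3$, we may take $1+\alpha>p'$, and then $\lambda$ is a normal velocity of the critical set.

\begin{theorem}[Structure of the critical set]\label{thm:struct}
Let $u$ be a solution in $\Om_T$.
\begin{itemize}
\item[(i)] The set $\cF$ is relatively open in $Z$, and the blow-up is unique at each of its points. For every $t$ and every $\alpha<\frac{p-2}{p-1}$, the set $Z_t$ is contained in a $C^{1,\alpha}$ hypersurface near each point of $\cF_t$.
\item[(ii)] The set $\cN$ has zero $(n-1+p')$-dimensional Hausdorff measure in the metric $d$. In particular, $\Hn(\cN_t)=0$ for almost every $t$.
\end{itemize}
\end{theorem}

\begin{corollary}[Pointwise derivatives]\label{cor:point}
At every point of $\Om_T\setminus\cN$, the solution is differentiable in $t$, the flux $J$ is differentiable in $x$, and \eqref{eq:main} holds classically. On $\cF$ we have $u_t=c$ and $DJ=c\,e\otimes e$. On $\cD$ we have $u_t=0$ and $DJ=0$.
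\end{corollary}

\begin{proof}
The flux of $u_{z,r}$ at $(y,0)$ is $J(x+ry,t)/r$, and $\pm u_{z,r}(0,\pm1)$ are difference quotients of $u$ in time. By Theorem \ref{thm:struct} and (A), both converge as $r\to0$, the former locally uniformly in $y$.
\end{proof}

In the next theorem, $u_t$ on $\cF$ is this pointwise derivative.

\begin{theorem}[The endpoint]\label{thm:end}
Let $u$ be a solution in $\Om_T$. For every $\phi\in C_c(\Om_T)$ and every $\psi\in C(\R)$ with $\psi(0)=0$,
\begin{multline}\label{eq:limit}
\lim_{s\downarrow-1}(s+1)\int_{\Om_T}|D(V_s(Du))|^2\psi(u_t)\phi\,dxdt\\
=\frac{p-1}2\int_0^T\!\!\int_{\cF_t}|u_t|\psi(u_t)\phi\,d\Hn dt .
\end{multline}
Moreover, for concentric cylinders $Q_r\subset Q_{2r}\Subset\Om_T$,
\begin{multline}\label{eq:endest}
\int_{Q_r\setminus Z}|Du|^{p-1}\Big|D\frac{Du}{|Du|}\Big|^2dxdt+\int\!\!\int_{(\cF\cap Q_r)_t}|u_t|\,d\Hn dt\\
\le\frac{C(p)}{r^2}\int_{Q_{2r}}\big(|Du|^{p-1}+|Du|\big)dxdt .
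\end{multline}
\end{theorem}

The right hand side of \eqref{eq:endest} is that of the estimate in \cite{FPS} with $s=-1$.

\begin{theorem}[Stable failure of second order regularity]\label{thm:fail}
If $(x_0,t_0)$ is flat and $s<-n$, then $V_s(Du(\cdot,t_0))$ does not belong to $W^{1,2}$ in any neighborhood of $x_0$.

Moreover, there are a solution $u_0$ in $B_3\times(-2,2)$ and $\eta_0>0$ such that every solution with $|u-u_0|<\eta_0$ has, at each time $|t|<1$, a flat point in a fixed compact subset of $B_3$. In particular, if $p>n+2$, none of these solutions has $D^2u\in L^2_\loc$.
\end{theorem}

\begin{remark}[Counterexamples]
Theorem \ref{thm:stab} is false for $p=2$, since $t+\frac12x_n^2+\eta(x_1^2-x_n^2)$ is its own blow-up. The set $\cN_t$ can have dimension $n-2$, as the solution $t+2^{-\beta}(x_1^2+x_2^2)^{p'/2}/p'$ shows. The set $\cD$ can have interior points, as it does for the Barenblatt solution.
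\end{remark}

\begin{remark}[What is not proved]
We do not know whether $\dim\cN_t\le n-2$, or whether the condition $\psi(0)=0$ can be dropped. Stationary solutions have no flat points, so our results do not decide the $W^{2,2}$ problem for $p$-harmonic functions.
\end{remark}

\section{Idea of the proof}

The linearization of \eqref{eq:main} at $U$ is
\begin{equation}\label{eq:lin}
h_t=\dv(\varpi A_0Dh),\qquad \varpi=|x_n|^{1-\beta},\quad A_0=\operatorname{diag}(1,\dots,1,p-1).
\end{equation}
Write $x_n^{[\gamma]}=\sgn(x_n)|x_n|^\gamma$. Up to an error $O(r^2)$ in $P_r$, every solution of \eqref{eq:lin} is a combination of
\begin{equation}\label{eq:modes}
1,\quad x_n^{[\beta]},\quad x_i,\quad x_ix_n^{[\beta]},\quad t+\frac{|x_n|^{p'}}p,\quad t\,x_n^{[\beta]}+\frac{x_n^{[1+2\beta]}}{p(1+2\beta)},
\end{equation}
where $i<n$. These correspond to adding a constant, translating, adding a tangential slope, rotating, changing $u_t$, and moving the hyperplane. After these parameters are adjusted, the error decays like $r^2$, which is faster than the size $r^{p'}$ of the solution. The first three modes grow under blow-up, but none of them can become dominant at a point where $u$ and $Du$ vanish. This gives Theorem \ref{thm:stab}.

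At distance $r$ from a flat point, the tangential slope is roughly at most $r$. It smooths the profile $|x_n|^{p'}$ only in a layer of width $r^{p-1}$. Hence the integral of $|D(V_s(Du))|^2$ across the layer is at least of order $r^{s+1}$, which is not integrable over $\R^{n-1}$ near the origin when $s<-n$. This explains Theorem \ref{thm:fail}.

Finally, at $s=-1$ the computation of \cite{FPS} no longer controls the full Hessian, but it still controls the derivative of $Du/|Du|$. Where this energy and $D(u_t|u_t|)$ have zero codimension one density, all blow-ups are one-dimensional, and Theorem \ref{thm:struct} follows. The rest of the energy concentrates to a measure on $Z$, whose density can be read off from $U_{c,e}$.

\section{Detailed proof}

Fix $\alpha\in(0,1-\beta)$. By increasing it slightly, we may assume that $\alpha\ne\beta$.

\subsection{A family of travelling waves}

For $y\in\R$ and $\zeta\in\R^n$, let $\sigma=\sigma(y,\zeta)$ be the solution of
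\[
(\sigma^2+|\zeta|^2)^{\frac{p-2}2}\sigma=y .
\]
It is continuous, and $|\sigma|\le|y|^\beta$. For $y\ne0$ it is smooth, with
\[
|D_\zeta\sigma|=\frac{(p-2)|\sigma||\zeta|}{(p-1)\sigma^2+|\zeta|^2}\le C.
\]
For $c$ near $1$ and $\lambda$ near $0$, define $y(\tau)$ and $\vp(\tau)$ for $|\tau|\le5$ by
\[
\tau=\int_0^y\frac{dq}{c-\lambda\sigma(q,\zeta)},\qquad \vp=\int_0^y\frac{\sigma(q,\zeta)\,dq}{c-\lambda\sigma(q,\zeta)} .
\]
Then $\vp'=\sigma(y,\zeta)$ and $y'=c-\lambda\vp'\ge\frac12$. By dominated convergence and the implicit function theorem, $\vp$ is $C^1$ in $(\tau,\zeta,c,\lambda)$. For a unit vector $e$ near $e_n$ and $\zeta\perp e$, set
\[
W_\om(x,t)=b+ct+\zeta\cdot x+\vp(\tau),\qquad \tau=x\cdot e-a-\lambda t .
\]
The flux of $W_\om$ depends only on $\tau$, and its $e$-component is $y(\tau)$. Hence $W_\om$ is a solution, and
\begin{equation}\label{eq:lower}
|DW_\om|^{p-1}\ge|y|\ge\tfrac12|x\cdot e-a-\lambda t| .
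\end{equation}
The vectors $e$ and $\zeta$ are determined by their first $n-1$ components, so we use the coordinates $\om=(a,b,\zeta',c,e',\lambda)$. The point $\om_*=(0,0,0,1,0,0)$ gives $U$. We have $T_rW_\om=W_{S_r\om}$, where
\begin{equation}\label{eq:scal}
S_r\om=(r^{-1}a,\ r^{-p'}b,\ r^{-\beta}\zeta',\ c,\ e',\ r^\beta\lambda).
\end{equation}
The map $\om\mapsto W_\om\in C(\overline{P_1})$ is $C^1$. Up to sign, its partial derivatives at $\om_*$ are the linearly independent functions \eqref{eq:modes}. We fix a small closed ball $\cO$ centered at $\om_*$ such that
\begin{equation}\label{eq:bilip}
C^{-1}|\om-\bar\om|\le\|W_\om-W_{\bar\om}\|\le C|\om-\bar\om|\qquad\text{for }\om,\bar\om\in\cO,
\end{equation}
and such that $\pm\partial_nW_\om\ge C^{-1}$ in $P_1\cap\{\pm x_n\ge\frac14\}$ for $\om\in\cO$.

\subsection{The linearized equation}

Let $K=\{|x'|,|x_n|,|t|<\frac12\}\Subset P_1$.

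\begin{lemma}\label{lem:lin}
Let $h$ be a weak solution to \eqref{eq:lin} with $\int_K(h^2+\varpi|Dh|^2)\le1$. Then there is a combination $\ell$ of the functions \eqref{eq:modes}, with coefficients bounded by $C=C(n,p)$, such that $|h-\ell|\le Cr^2$ in $P_r$ for $r\le\frac14$.
\end{lemma}

\begin{proof}
The weight $\varpi$ is an $A_2$ weight and does not depend on $(x',t)$. The following tests are therefore justified after mollifying in $(x',t)$.

Since $1/\varpi$ is integrable, a function $k(x_n)$ on an interval satisfies
\begin{equation}\label{eq:1d}
\sup k^2\le C\int(k^2+\varpi|k'|^2)\,dx_n,
\end{equation}
and the term $k^2$ can be omitted if $k$ has compact support. In that case, splitting at $|x_n|=\eta\le1$ gives
\begin{equation}\label{eq:interp}
\int k^2dx_n\le C\eta\int\varpi|k'|^2dx_n+\eta^{-1}\int\varpi k^2dx_n .
\end{equation}

Let $g$ solve \eqref{eq:lin}, and let $\phi(x)$ and $\chi(t)$ be cutoff functions. Testing with $g\phi^2\chi^2$ gives
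\[
\int\varpi|D(g\phi)|^2\chi^2\le C\int_{\operatorname{spt}(\phi\chi)}\varpi g^2+C\int(g\phi)^2\chi .
\]
We estimate the last term by \eqref{eq:interp}, with $\eta$ a small multiple of $\chi(t)$, and absorb. Testing with $g_t\phi^2\chi^2$ bounds $\int g_t^2\phi^2\chi^2$ by the integral of $C\varpi|Dg|^2$ over the support. Thus
\[
\int_{K'}(g^2+g_t^2+\varpi|Dg|^2)\le C\int_{K''}\varpi g^2\qquad\text{for }K'\Subset K''\subset K .
\]
By iteration, every derivative $g$ of $h$ in $(x',t)$ has a local bound for $\int(g^2+\varpi|Dg|^2)$. By \eqref{eq:1d} and the Sobolev embedding in $(x',t)$, all these derivatives are locally bounded. Now
\begin{equation}\label{eq:ode}
(p-1)\partial_n(\varpi\partial_ng)=g_t-\varpi\Delta_{x'}g
\end{equation}
shows that $\varpi\partial_ng$ is Lipschitz in $x_n$. The same embedding shows that it is locally bounded. Consequently
\[
h=h_0+h_1x_n^{[\beta]}+O(|x_n|^{p'}),\qquad h_t=\partial_th_0+\partial_th_1\,x_n^{[\beta]}+O(|x_n|^{p'}),
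\]
where $h_0(x',t)$ and $h_1(x',t)$ are smooth with uniform bounds. Insert the second expansion in \eqref{eq:ode} with $g=h$ and integrate twice. This gives
\[
h=h_0+h_1x_n^{[\beta]}+\partial_th_0\frac{|x_n|^{p'}}p+\partial_th_1\frac{x_n^{[1+2\beta]}}{p(1+2\beta)}+O(x_n^2).
\]
Replacing $h_0$ and $h_1$ by their first order Taylor polynomials at the origin changes the right hand side by $O(r^2)$ in $P_r$.
\end{proof}

\subsection{Improvement of flatness}

We say that $u$ is \emph{$\eps$-close} to $W_\om$ if $|u-W_\om|\le1$ in $P_1$ and $\|u-W_\om\|\le\eps$.

\begin{lemma}\label{lem:impr}
There are $\rho\in(0,\frac14)$ and $C_0,\delta>0$ with the following property. Let $|\om-\om_*|\le\delta$ and $0<\eps\le\delta$, and let $u$ be a solution in $P_1$ that is $\eps$-close to $W_\om$. Then $T_\rho u$ is $\rho^\alpha\eps$-close to $W_{S_\rho\tilde\om}$ for some $\tilde\om$ with $|\tilde\om-\om|\le C_0\eps$ and $S_\rho\tilde\om\in\cO$.
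\end{lemma}

\begin{proof}
The constants $\rho$ and $C_0$ are chosen below and depend only on $n,p,\alpha$. If no $\delta$ works, there are counterexamples $u_j,\om_j,\eps_j$ with $\om_j\to\om_*$ and $\eps_j\to0$. Write $W_j=W_{\om_j}$. By (A), both $u_j$ and $W_j$ converge to $U$ locally uniformly with their gradients, and smoothly away from $\{x_n=0\}$.

The functions $h_j=(u_j-W_j)/\eps_j$ satisfy $\|h_j\|\le1$ and
\[
\partial_th_j=\dv(B_jDh_j),\qquad B_j=\int_0^1D\cA\big(DW_j+\theta(Du_j-DW_j)\big)d\theta .
\]
The eigenvalues of $B_j$ are comparable to $a_j=(|Du_j|+|DW_j|)^{p-2}$, which is locally bounded. The Caccioppoli inequality gives
\begin{equation}\label{eq:cacc}
\int_Ka_j|Dh_j|^2\le C(n,p).
\end{equation}
By \eqref{eq:lower}, the integral of $1/a_j$ over any segment of length $\eta$ parallel to $e_n$ is at most $C\eta^\beta$. Hence \eqref{eq:1d} holds with $a_j$ in place of $\varpi$, and
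\begin{equation}\label{eq:noconc}
\int_{K\cap\{|x_n|<\eta\}}h_j^2\le C\eta,\qquad\int_{K\cap\{|x_n|<\eta\}}|Dh_j|\le C\eta^{\beta/2}.
\end{equation}
Away from $\{x_n=0\}$ we have $B_j\to\varpi A_0$ smoothly, so a subsequence of $h_j$ converges there in $C^1_\loc$ to a function $h$. By \eqref{eq:noconc}, $h_j\to h$ in $L^2(K)$ and $Dh_j\to Dh$ in $L^1(K)$. Since $B_j\to\varpi A_0$ uniformly on $K$, the limit solves \eqref{eq:lin} in all of $K$. By \eqref{eq:cacc} it satisfies $\int_K\varpi|Dh|^2\le C(n,p)$.

Let $\ell$ be given by Lemma \ref{lem:lin}, applied to a fixed multiple of $h$ and scaled back. It is the derivative of $W_\om$ at $\om_*$ in a direction $\dot\om$ with $|\dot\om|\le C_0=C_0(n,p)$. Put $\tilde\om_j=\om_j+\eps_j\dot\om$. As the family is $C^1$, we have $(W_{\tilde\om_j}-W_j)/\eps_j\to\ell$ uniformly. Therefore
\[
\eps_j^{-1}\|T_\rho(u_j-W_{\tilde\om_j})\|\to\|T_\rho(h-\ell)\|\le C\rho^{1-\beta}\le\tfrac12\rho^\alpha,
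\]
where the last inequality fixes $\rho$. Also $T_\rho(u_j-W_{\tilde\om_j})\to0$ uniformly in $P_1$, and $S_\rho\tilde\om_j\to\om_*$. This is a contradiction for large $j$.
\end{proof}

\begin{lemma}\label{lem:iter}
There are $\eps_1,C_1>0$ with the following property. Let $u$ be a solution in $P_1$ with $u(0)=\partial_nu(0)=0$. Suppose that $u$ is $\eps$-close to $W_{\om_0}$, where $0<\eps\le\eps_1$, $|\om_0-\om_*|\le\eps_1$ and $\zeta_0'=0$.
\begin{itemize}
\item[(i)] If $k\ge0$ and $\rho^{k\beta}>C_1\eps$, then $T_{\rho^k}u$ is $\eps$-close to $W_\om$ for some $\om\in\cO$.
\item[(ii)] If $Du(0)=0$ and $\om_0=\om_*$, then there is $\om=(0,0,0,c,e',\lambda)$ with $|\om-\om_*|\le C\eps$ such that
\begin{equation}\label{eq:decay}
\|T_r(u-W_\om)\|\le C\eps r^\alpha,\qquad\sup_{P_1}|T_ru|\le C\qquad\text{for }0<r\le1 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:impr} repeatedly, as long as $|\om_k-\om_*|\le\delta$. We obtain $\om_k\in\cO$ such that $T_{\rho^k}u$ is $\rho^{k\alpha}\eps$-close to $W_{\om_k}$ and
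\begin{equation}\label{eq:rec}
|S_\rho^{-1}\om_{k+1}-\om_k|\le C_0\rho^{k\alpha}\eps .
\end{equation}
Let $L\le\infty$ be the first index with $|\om_L-\om_*|>\delta$. By \eqref{eq:scal} and \eqref{eq:rec}, $|c_k-1|+|e_k'|+|\lambda_k|\le C\eps_1$ at every step.

Suppose that $L<\infty$, and let $o(1)$ denote quantities that tend to zero with $\eps_1$, uniformly in $u$. By (A), the values and the gradients of $T_{\rho^L}u$ and $W_{\om_L}$ at the origin differ by $o(1)$. Now
\[
W_{\om_L}(0)=b_L+\vp(-a_L),\qquad DW_{\om_L}(0)=\zeta_L+\vp'(-a_L)e_L .
\]
Since $\partial_nu(0)=0$ and $\zeta_L\cdot e_n=o(1)$, we get $\vp'(-a_L)=o(1)$. As $|a_L|\le2|y(-a_L)|\le C|\vp'(-a_L)|$, it follows that $a_L=o(1)$. Then $u(0)=0$ gives $b_L=o(1)$. For small $\eps_1$ we conclude that
\begin{equation}\label{eq:exit}
|\zeta_L'|\ge\delta/2\qquad\text{and}\qquad Du(0)\ne0 .
\end{equation}
On the other hand, \eqref{eq:rec} and $\zeta_0'=0$ give $\rho^{L\beta}|\zeta'_L|\le C\eps$. Hence $\rho^{L\beta}\le C_1\eps$, which proves (i).

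In case (ii), \eqref{eq:exit} shows that $L=\infty$. The sequence $\zeta_k'$ is bounded and satisfies $|\zeta_k'|\le\rho^\beta|\zeta'_{k+1}|+C_0\rho^{k\alpha}\eps$. Thus $|\zeta'_k|\le C\rho^{k\alpha}\eps$, and the same argument applies to $a_k$ and $b_k$. The sequences $c_k$ and $e_k'$ converge at this rate to some $c$ and $e'$. Finally, $|\lambda_k-\rho^{k\beta}\lambda|\le C\rho^{k\alpha}\eps$, where $\lambda=0$ if $\alpha<\beta$ and $\lambda=\lim\rho^{-k\beta}\lambda_k$ if $\alpha>\beta$. So $|\om_k-S_{\rho^k}\om|\le C\rho^{k\alpha}\eps$. This gives \eqref{eq:decay} for $r=\rho^k$, and hence for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\eps\le\eps_1$ be small. By (A), $Z\cap P_1$ lies in an arbitrarily thin neighborhood of $\{x_n=0\}$ if $\eps_0$ is small. We can therefore choose $\eps_0$ so that $u_{z,1}$ is $\eps$-close to $U$ for all $z\in Z\cap P_1$. Lemma \ref{lem:iter}(ii) provides $c(z)$, $e(z)$ and $\lambda(z)$. Estimate \eqref{eq:rate} follows from \eqref{eq:decay}, \eqref{eq:scal} and \eqref{eq:bilip}. The locally uniform convergence follows from (A).

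It suffices to prove \eqref{eq:whitney} when $0<r=d(z,\bar z)\le\frac12$. Since $P_r(\bar z)\subset P_{2r}(z)$, estimate \eqref{eq:decay} at $z$ gives $\|u_{\bar z,r}-W_\om\|\le C\eps r^\alpha$, where
\[
\om=\big(a,b,0,c(z),e'(z),r^\beta\lambda(z)\big),\qquad a=-\frac{e(z)\cdot(\bar x-x)-\lambda(z)(\bar t-t)}r,
\]
for some $b$. Here $|a|\le2$. Estimate \eqref{eq:decay} at $\bar z$ gives the same bound with $\bar\om=(0,0,0,c(\bar z),e'(\bar z),r^\beta\lambda(\bar z))$. In particular $\|W_\om-U\|\le C\eps$. The function $b+t+|x_n-a|^{p'}/p'$ equals $U$ only if $a=b=0$, so $\om\in\cO$ if $\eps$ is small. Now \eqref{eq:bilip} yields $|\om-\bar\om|\le Cr^\alpha$, which contains \eqref{eq:whitney}.
\end{proof}

\subsection{The Bochner identity and the structure of the critical set}

Outside $Z$ we write
\begin{gather*}
w=|Du|,\quad m=w^{p-1},\quad\nu=Du/w,\quad f=u_t,\quad A=I+(p-2)\nu\otimes\nu,\\
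X=w^{p-2}ADw,\qquad G=X\cdot Dw,\qquad E=m\sum_kAD\nu_k\cdot D\nu_k\ge m|D\nu|^2,\\
H=E+|f||Df|+w^{p-2}|Df|^2 .
\end{gather*}
The functions $\nu,X,G,E,H$ and $Df$ are set equal to zero on $Z$. Differentiating \eqref{eq:main} in $x_k$, multiplying by $\nu_k$ and summing gives
\begin{equation}\label{eq:boch}
\dv X=w_t+E=\nu\cdot Df+E\qquad\text{in }\Om_T\setminus Z .
\end{equation}
Let $\kappa=(\nu\cdot D)\nu$. The part of $Dw$ orthogonal to $\nu$ is $w\kappa$, and $f=\dv(m\nu)$. Hence
\begin{equation}\label{eq:X}
Dm=(f-m\dv\nu)\nu+(p-1)m\kappa,\qquad X=Dm-(p-2)m\kappa .
\end{equation}
In particular,
\begin{equation}\label{eq:near1d}
|X-f\nu|+|Dm-f\nu|+|DJ-f\nu\otimes\nu|\le C\sqrt{mE}.
\end{equation}

\begin{lemma}\label{lem:H}
We have $H\in L^1_\loc$, $f=0$ a.e.\ on $Z$, and $D(f|f|)=2|f|Df$ in the sense of distributions in $\Om_T$. Moreover, for $Q_{2r}\Subset\Om_T$,
\begin{equation}\label{eq:mass}
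\int_{Q_r}E+\limsup_{\theta\downarrow0}\int_{Q_r}\theta w^{\theta-1}G\le\frac{C(p)}{r^2}\int_{Q_{2r}}(m+w).
\end{equation}
\end{lemma}

\begin{proof}
By (D) with $s=p-2$, both $DJ$ and $X$ belong to $L^2_\loc$. Multiply \eqref{eq:boch} by $(w^\theta-\eta)_+\phi^2$, where $\phi\in C_c^\infty(\Om_T)$, and let $\eta\to0$. This gives
\[
\int(w^\theta E+\theta w^{\theta-1}G)\phi^2=-\int w^\theta X\cdot D(\phi^2)+\int\frac{w^{1+\theta}}{1+\theta}(\phi^2)_t .
\]
The right hand side converges as $\theta\to0$, so $E\in L^1_\loc$. By \eqref{eq:X} and Young's inequality its limit is at most
\[
\frac12\int E\phi^2+\int m\big(\Delta(\phi^2)+C(p)|D\phi|^2\big)+\int w|(\phi^2)_t| .
\]
A standard cutoff function that is radial and nonincreasing in $x$ has $\Delta(\phi^2)\le C/r^2$ with an absolute constant. This proves \eqref{eq:mass}.

Next let $f^\eps=u^\eps_t$, so that $|f^\eps|\le Cw_\eps^{p-2}|D^2u^\eps|$. By (D), $f^\eps$ is bounded in $L^2_\loc$. It solves the linearized equation, and the Caccioppoli inequality bounds $w_\eps^{p-2}|Df^\eps|^2$ in $L^1_\loc$. Let $K_\eta$ be the part of a fixed compact set where $w<\eta$. By (D) with $s=-\frac12$, for small $\eps$,
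\[
\int_{K_\eta}w_\eps^{2-p}(f^\eps)^2\le C\int_{K_\eta}w_\eps^{p-2}|D^2u^\eps|^2\le C\eta^{1/2}.
\]
Thus $\int_{K_\eta}(f^\eps)^2\le C\eta^{1/2}$ and $\int_{K_\eta}|f^\eps||Df^\eps|\le C\eta^{1/4}$. Outside $Z$ the convergence $u^\eps\to u$ is locally smooth. Hence $f^\eps\to f1_{\Om_T\setminus Z}$ in $L^2_\loc$ and $|f^\eps|Df^\eps\to|f|Df$ in $L^1_\loc$. Together with Fatou's lemma, this proves the remaining claims.
\end{proof}

Since $|a-b|^2\le2\big|a|a|-b|b|\big|$, the Poincar\'e inequality for $f|f|$ gives, for almost every $t$ and all balls $B_r\Subset\Om$,
\begin{equation}\label{eq:poin}
\int_{B_r}|f-(f)_{B_r}|^2dx\le Cr\int_{B_r}H\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
After normalization, Theorem \ref{thm:stab} applies to a suitable rescaling at any flat point. This gives the openness and the uniqueness in (i). On a time slice, \eqref{eq:whitney} is Whitney's $C^{1,\alpha}$ compatibility condition for the value $0$ and the gradient $e(z)$. The hypersurface is the zero set of the Whitney extension.

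Since $H\in L^1_\loc$, the Vitali covering lemma shows that
\begin{equation}\label{eq:dens}
\lim_{r\to0}r^{1-n-p'}\int_{P_r(z)}H=0
\end{equation}
outside a set of zero $(n-1+p')$-dimensional measure. Slicing a covering by sets $P_{r_i}(z_i)$ with small $\sum r_i^{n-1+p'}$ shows that almost every time slice of this set is $\Hn$-null. It remains to prove that a point $z\in Z$ satisfying \eqref{eq:dens} is flat or degenerate. Note that \eqref{eq:dens} says that the function $H$ associated with $u_{z,r}$ tends to zero in $L^1_\loc(\R^{n+1})$.

We first show that $M(r)=\sup_{B_1}|u_{z,r}(\cdot,0)|$ is bounded on some interval $(0,r_0]$. Otherwise there are $r_j\to0$ with $M_j=M(r_j)=\max_{[r_j,r_0]}M\to\infty$. Let $v_j=u_{z,r_j}/M_j$. By (B), for $1\le R\le r_0/r_j$,
\[
|v_j|\le R^{p'}+C/M_j,\qquad|\partial_tv_j|\le C/M_j,\qquad|\Delta_pv_j|\le CM_j^{1-p}
\]
in $B_R\times[-1,1]$. By (C), a subsequence converges locally uniformly, with its gradients, to an entire $p$-harmonic function $v(x)$ with $v(0)=0$, $Dv(0)=0$ and $\sup_{B_1}|v|=1$. By \eqref{eq:dens}, $Dv/|Dv|$ is locally constant in $\{Dv\ne0\}$. Then \eqref{eq:near1d} shows that $Dv$ is locally constant there. So this set is open and closed, and it is empty because $Dv(0)=0$. This is a contradiction.

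By (A) and (B), every sequence of radii tending to zero now has a subsequence along which $u_{z,r}$ converges to a solution $v$ in $\R^{n+1}$ with $v(0)=0$ and $Dv(0)=0$. By \eqref{eq:poin} and \eqref{eq:dens}, $v_t$ depends only on $t$. Then $Dv$ is independent of $t$, and the equation gives $v=ct+v_0(x)$ with $\Delta_pv_0=c$.

On a component $\mathcal G$ of $\{Dv_0\ne0\}$, the direction of the gradient is a constant vector $e$. By \eqref{eq:near1d} the flux equals $(c\,x\cdot e+b)e$ there, for some $b$. It vanishes on $\partial\mathcal G$, so $\mathcal G=\{c\,x\cdot e+b>0\}$. If $c=0$, this contradicts $Dv_0(0)=0$, and hence $v\equiv0$. If $c\ne0$, the critical set of $v_0$ has empty interior. The components are then two complementary half-spaces, and $v=U_{c,e}$. Thus either all limits vanish or $z$ is flat.
\end{proof}

\subsection{The endpoint}

\begin{proof}[Proof of Theorem \ref{thm:end}]
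Let $\theta=s+1$. Since $V_s(Du)=w^{(p+s)/2}\nu$ and $G=(p-1)w^{p-2}|Dw|^2-(p-2)w^p|\kappa|^2$, we have almost everywhere
\begin{equation}\label{eq:VG}
|D(V_s(Du))|^2=\frac{(p+s)^2}{4(p-1)}w^{\theta-1}G+O(w^\theta E).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\lim_{\theta\downarrow0}\int\theta w^{\theta-1}G\,\psi(f)\phi\,dxdt=2\int_0^T\!\!\int_{\cF_t}|u_t|\psi(u_t)\phi\,d\Hn dt .
\end{equation}
We prove this for smooth $\phi$ and for smooth $\psi\ge0$ that vanish on an interval $[-\eta,\eta]$. That suffices. Indeed, letting $\psi$ increase to $1_{\R\setminus\{0\}}$ and using \eqref{eq:mass} gives \eqref{eq:endest}. Uniform approximation then extends \eqref{eq:claim} to all admissible $\phi$ and $\psi$, and \eqref{eq:VG} gives \eqref{eq:limit}.

Set
\[
q=\psi(f)(\nu\cdot Df+E)+\psi'(f)X\cdot Df .
\]
By (B) and \eqref{eq:near1d}, $|q|\le CH$ locally. Fix a time at which $H$ and $X$ are locally integrable, $f=\dv J$, \eqref{eq:poin} holds, and $\Hn(\cN_t)=0$. Almost every time has these properties. Truncating $w^\theta$ as in Lemma \ref{lem:H}, we obtain from \eqref{eq:boch} that
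\begin{equation}\label{eq:slice}
\theta w^{\theta-1}G\psi(f)=\dv\big(w^\theta\psi(f)X\big)-w^\theta q
\end{equation}
in the sense of distributions in $\Om$. Hence the left hand side converges, as $\theta\to0$, to the nonnegative Radon measure
\[
\mu=\dv(\psi(f)X)-q,
\]
which is supported on $Z_t$. By dominated convergence in \eqref{eq:slice}, the claim follows once we show that
\begin{equation}\label{eq:mu}
\mu=2|u_t|\psi(u_t)\,\Hn\llcorner\cF_t .
\end{equation}

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $1-\chi(m/r)$ vanishes near $Z_t$, and $\dv(\psi(f)X)=q$ classically outside $Z_t$. Therefore
\[
\mu=\dv\big(\chi(m/r)\psi(f)X\big)-\chi(m/r)q-r^{-1}\chi'(m/r)\psi(f)X\cdot Dm .
\]
On $\{0<m\le2r\}$ we have $|X|+|Dm|\le C(1+\sqrt{rE})$ by \eqref{eq:near1d}. Testing with a cutoff function for $B_r\subset B_{2r}$ gives
\begin{equation}\label{eq:upper}
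\mu(B_r)\le\frac Cr\big|B_{2r}\cap\{|f|>\eta\}\big|+C\int_{B_{2r}}H\,dx .
\end{equation}

The measures $H\,dx$ and $\mu$ are mutually singular. By the differentiation theorem for Radon measures \cite[Chapter 2]{Ma}, $\int_{B_r(x)}H=o(\mu(B_r(x)))$ for $\mu$-almost every $x$. At such a point \eqref{eq:upper} gives $\mu(B_r)\le Cr^{n-1}+o(1)\mu(B_{2r})$, and by iteration $\mu(B_r)=O(r^{n-1})$. Thus $\mu$ vanishes on $\Hn$-null sets, and in particular on $\cN_t$.

If such a point is degenerate, then $(f)_{B_r}\to0$ by Corollary \ref{cor:point} and the divergence theorem. By \eqref{eq:poin}, the first term on the right of \eqref{eq:upper} is then bounded by a multiple of the second. So $\mu(B_r)=o(\mu(B_{2r}))$, and hence $\mu(B_r)=o(r^n)$. This can hold only on a $\mu$-null set. Therefore $\mu(\cD_t)=0$, and $\mu$ is carried by $\cF_t$.

At $\Hn$-almost every $x\in\cF_t$ we have $r^{1-n}\int_{B_r(x)}H\to0$. Blow up at such a point. By (A), the rescaled fields $\psi(f)f\nu$ converge boundedly, for $y\cdot e\ne0$, to $|c|\psi(c)\sgn(y\cdot e)e$. By \eqref{eq:near1d} the rescaled fields $\psi(f)X$ have the same limit in $L^1_\loc$, and the contribution of $q$ tends to zero. Taking the divergence gives
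\[
r^{1-n}\mu(x+r\,\cdot)\rightharpoonup2|c|\psi(c)\,\Hn\llcorner e^\perp .
\]
Near each point of $\cF_t$, the measure $\mu$ is absolutely continuous with respect to the surface measure of a $C^1$ hypersurface. We have just computed its density, and $c=u_t$. This proves \eqref{eq:mu}.
\end{proof}

\subsection{Stable failure of second order regularity}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Since $s<-n$, we can choose $\alpha$ so close to $1-\beta$ that
\begin{equation}\label{eq:expo}
n-1+(\alpha+\beta)(s+1)<0 .
\end{equation}
Normalize and rescale so that the flat point is the origin, $u(0)=0$, the blow-up is $U$, and \eqref{eq:decay} holds with $c=1$ and $e=e_n$.

Let $r$ be small. The gradients of $T_ru$ converge to $DU$. By the intermediate value theorem, for each $|x'|\le r/2$ there is $x_n=o(r)$, uniformly in $x'$, such that $\partial_nu(z)=0$ at $z=(x',x_n,0)$. By \eqref{eq:decay}, $u_{z,r}$ is $C_2r^\alpha$-close to $W_{\om_0}$ for some $\om_0$ with $\zeta_0'=0$, and $\om_0\to\om_*$ as $r\to0$.

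Let $k$ be the largest integer with $\rho^{k\beta}>C_1C_2r^\alpha$, and put $R=r\rho^k$. Then $R$ is comparable to $r^{1+\alpha/\beta}$. By Lemma \ref{lem:iter}(i), $u_{z,R}$ is $C_2r^\alpha$-close to some $W_\om$ with $\om\in\cO$. By (A) and the choice of $\cO$,
\[
\pm V_s(Du_{z,R}(y,0))\cdot e_n\ge C^{-1}\qquad\text{for }|y|<\tfrac12,\ \pm y_n>\tfrac14 .
\]
If $V_s(Du(\cdot,0))$ belongs to $W^{1,2}$ near the origin, the Poincar\'e inequality and scaling give
\[
\int_{B_{R/2}(x)}|D(V_s(Du(\cdot,0)))|^2\ge C^{-1}R^{\,n-1+\beta(s+1)} .
\]
We can choose at least $C^{-1}(r/R)^{n-1}$ points $x'$ for which these balls are disjoint. Their total contribution is at least $C^{-1}r^{n-1+(\alpha+\beta)(s+1)}$. By \eqref{eq:expo} this is unbounded as $r\to0$, which proves the first statement.

For the second statement, let $U_0=|x_n|^{p'}/p'$ and
\[
h=|x'|^2-\gamma x_n^2,\qquad\gamma=\frac{n-1}{2p-3},\qquad g=U_0+\eta h .
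\]
Then $\dv(\varpi A_0Dh)=0$. Let $v$ solve $\Delta_pv=1$ in $B_3$ with boundary values $g$. As $\cA$ is $C^1$, we have $\cA(Dg)=\cA(DU_0)+\eta\varpi A_0Dh+o(\eta)$ uniformly as $\eta\to0$. Also $|\partial_ng|\ge\frac12|x_n|^\beta$ for small $\eta$. Testing with $v-g$ therefore gives
\[
\Big(\int_{B_3}|D(v-g)|\Big)^2\le C\int_{B_3}\varpi|D(v-g)|^2\le o(\eta)\int_{B_3}|D(v-g)| .
\]
Thus the trace of $v-g$ on $\{x_n=0\}$ is $o(\eta)$ in $L^1$. Since $g=\eta|x'|^2$ there, $\inf v<\eta/4$ for small $\eta$.

On $\partial B_3$ the function $h$ equals the convex function $(1+\gamma)|x'|^2-9\gamma$. We compare $v$ with the solutions $W_\om(\cdot,0)=U_0+b+\zeta'\cdot x'+o(\eta)$, where $b+\zeta'\cdot x'$ runs over $\eta$ times the tangent planes of this convex function. We also compare it with $U_0+9\eta$. This yields
\[
U_0+\eta\big((1+\gamma)|x'|^2-9\gamma\big)-o(\eta)\le v\le U_0+9\eta\qquad\text{in }B_3 .
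\]
Hence $\{v\le\eta\}$ lies in a compact subset of $B_3$ that is independent of small $\eta$, and it approaches $\{x_n=0\}$ as $\eta\to0$.

Put $u_0=t+v$ and $\eta_0=\eta/4$. If $|u-u_0|<\eta_0$, then for each $|t|<1$ the function $u(\cdot,t)$ attains its minimum at some $x\in\{v\le\eta\}$. The point $z=(x,t)$ is critical. For a fixed small $r_0$ and all sufficiently small $\eta$, we have $|u_{z,r_0}-U|\le\eps_0$ in $P_2$. So $z$ is flat by Theorem \ref{thm:stab}. The last assertion follows from the first statement with $s=2-p$ and Fubini's theorem.
\end{proof}

\end{document}
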